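\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A smooth barrier preventing blow-up]{A smooth barrier preventing blow-up\\ in the controlled harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Xiang recently proved that, for a family of concentrated one-corotational maps from the disk to the sphere, a small change of the Dirichlet data turns finite-time blow-up of the harmonic map heat flow into global regularity. We give a short proof of this theorem in its full form. The original argument glues a stationary core to the solution of a nonlinear problem on an annulus. We use instead one smooth supersolution in closed form, valid on the whole disk and for all time: a harmonic map with decreasing scale, plus a polynomial with decaying amplitude. The theorem then follows from the classical maximum principle.
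\end{abstract}

\subjclass[2020]{35K58, 35B44, 35B51, 93C20}
\thanks{\textit{Keywords.} Harmonic map heat flow, boundary control, prevention of blow-up, explicit supersolution, moving scale.}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Eells and Sampson \cite{ES} introduced the harmonic map heat flow in order to deform a given map into a harmonic one. On surfaces, Struwe \cite{St} showed that singularities arise only through concentration of energy. For one-corotational maps from the disk to the sphere with fixed boundary values, the critical angle is $\pi$: Chang and Ding \cite{CD} obtained global existence for data bounded by $\pi$, and Chang, Ding, and Ye \cite{CDY} obtained blow-up for boundary angles larger than $\pi$. An account of this theory is given in \cite{LW}.

Boundary values that vary in time have been considered more recently by Samuelian \cite{Sa1,Sa2}, and controllability of the flow by Coron and Xiang \cite{CX}. In \cite{X}, Xiang showed that a boundary control can prevent the blow-up of \cite{CDY}. His proof, the only one known to us, rests on a weak supersolution that has a corner and whose outer part solves an auxiliary nonlinear parabolic problem. This suggests a question.

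\smallskip
\begin{center}
\itshape Can the same blow-up be prevented by comparison\\ with a single smooth, explicit function?
\end{center}
\smallskip

We show that it can. In polar coordinates on the unit disk, a one-corotational map has the form $(\sin q\cos\theta,\sin q\sin\theta,\cos q)$ with $q=q(t,r)$, and the flow with boundary control $g$ reads
\begin{equation}\label{eq:flow}
\begin{cases}
q_t=\cL q:=q_{rr}+\dfrac1r q_r-\dfrac{\sin(2q)}{2r^2},& t>0,\ r\in(0,1),\\[1mm]
q(t,0)=0,\quad q(t,1)=g(t),& t>0,\\
q(0,r)=q_0(r),& r\in[0,1].
\end{cases}
\end{equation}
As in \cite{X}, the datum $q_0$ belongs to $X_{\mathrm{cor}}:=\{rv(r):v\in C([0,1])\}$, the control $g\in C^1_{\mathrm{loc}}([0,+\infty))$ satisfies $g(0)=q_0(1)$, and $q$ is the maximal mild solution, with lifespan $T_{\max}$ (see Appendix~\ref{sec:wp}). \emph{Finite-time blow-up} means $T_{\max}<+\infty$. \emph{Infinite-time concentration} means that $T_{\max}=+\infty$ and $\limsup_{t\to+\infty}\|q_r(t,\cdot)\|_{L^\infty(0,1)}=+\infty$.

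We need the classical blow-up criterion only for nonnegative data. A short proof of this case is included in Appendix~\ref{sec:cdy}.

\begin{theorem}[Chang--Ding--Ye \cite{CDY}]\label{thm:cdy}
If $q_0\in X_{\mathrm{cor}}$ is nonnegative and $g\equiv q_0(1)>\pi$, then $T_{\max}<+\infty$.
\end{theorem}

\subsection{Prevention of blow-up by a boundary control}

The functions
\[
Q_\rho(r):=2\arctan(r/\rho),\qquad \rho>0,
\]
satisfy $\cL Q_\rho=0$. Put $R:=1/10$, $T_1:=1/5$, and $\cA:=\partial_{rr}+r^{-1}\partial_r-r^{-2}$. Let $\psi$ be the solution of
\begin{equation}\label{eq:psi}
\cA\psi+30\psi=0\ \text{ on }[R,1],\qquad \psi(R)=0,\qquad \psi(1)=1,
\end{equation}
which exists and is unique by Lemma~\ref{lem:mode}. For $\lambda>0$, the initial profile of \cite{X} and its boundary value are
\[
\overline q_{\lambda,0}:=
\begin{cases}
Q_\lambda&\text{on }[0,R],\\
Q_\lambda+3\lambda\psi&\text{on }(R,1],
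\end{cases}
\qquad b_\lambda:=Q_\lambda(1)+3\lambda.
\]
The class $\mathcal G_\lambda$ of admissible controls consists of all $g\in C^1_{\mathrm{loc}}([0,+\infty))$ such that
\[
0\leq g(t)\leq Q_\lambda(1)+3\lambda e^{-30t}\quad\forall t\in[0,T_1],\qquad
0\leq g(t)\leq g(T_1)\quad\forall t\geq T_1.
\]
The result that we reprove is the following.

\begin{theorem}[Xiang {\cite[Theorem~1.2]{X}}]\label{thm:main}
There is $\lambda_*>0$ such that the following holds for all $\lambda\in(0,\lambda_*)$. One has $b_\lambda>\pi$ and $\overline q_{\lambda,0}>0$ on $(0,1]$. Moreover, every $q_0\in X_{\mathrm{cor}}$ with
\begin{equation}\label{eq:data}
0\leq q_0\leq\overline q_{\lambda,0}\ \text{ on }[0,1],\qquad b_0:=q_0(1)\in(\pi,b_\lambda],
\end{equation}
has the two properties below.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The control $g\equiv b_0$ leads to finite-time blow-up.
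\item Each control $g\in\mathcal G_\lambda$ with $g(0)=b_0$ leads to a global solution $q$, and $0\leq q(T_1,\cdot)<\pi$ on $[0,1]$. When $g'$ is bounded on $[T_1,+\infty)$, one also has
\begin{equation}\label{eq:grad}
\sup_{t\geq\tau}\|q_r(t,\cdot)\|_{L^\infty(0,1)}<+\infty\qquad\forall\tau>0,
\end{equation}
which rules out infinite-time concentration.
\end{enumerate}
\end{theorem}

\noindent\textbf{The main obstacle.}
The substance of the theorem is part (ii). The data exceed $\pi$ near $r=1$, so no $Q_\rho$ lies above them. In \cite{X}, the barrier is kept equal to $Q_\lambda$ on $[0,R]$. It is continued to $[R,1]$ by the solution of a nonlinear Dirichlet problem, which is shown to be close to $Q_\lambda+3\lambda e^{-30t}\psi$, both uniformly and in its derivative at $R$. The corner at $R$ is treated by a weak comparison theory, the size of $\psi$ by eigenvalue bounds and a spectral expansion, and the times $t\geq T_1$ by a second barrier.

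\medskip
\noindent\textbf{The moving-scale strategy.}
None of these steps is needed if the core is allowed to shrink by a fixed factor. Our barrier is
\begin{equation}\label{eq:barrier}
\boxed{\ \overline q(t,r):=2\arctan\frac{9r}{\lambda(1+8e^{-18t})}+3\lambda e^{-18t}\bigl(4r^3-3r^5\bigr).\ }
\end{equation}
A direct computation shows that it is a classical supersolution for all $t\geq0$ when $\lambda\leq1/20$. The mode $\psi$ plays no part in this computation. It enters only through the hypothesis \eqref{eq:data}, and we dispose of it by the bound $\psi\leq4r^3-3r^5$.

The idea of adding a correction to a harmonic map with shrinking scale is due to Chang, Ding, and Ye \cite{CDY}, who used it to build a subsolution. Barriers with a moving scale have since become a common tool for this equation; see \cite{AH,BDH,To}. The statement, the mild-solution setting, and the plan of bringing an $O(\lambda)$ excess below $\pi$ by an exponentially decaying upper barrier are taken from \cite{X}. Our contribution is the barrier \eqref{eq:barrier} and the polynomial bound on $\psi$. The other two theorems of \cite{X}, on forced and on unavoidable blow-up, are not discussed here.

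\medskip
\noindent\textbf{Organization of the paper.}
In Section~\ref{sec:strategy} we derive the identity behind \eqref{eq:barrier} and explain the constants. The bound on $\psi$ is proved in Section~\ref{sec:mode}. In Section~\ref{sec:proof} we verify the barrier and deduce Theorem~\ref{thm:main}. Appendix~\ref{sec:wp} recalls the standard parabolic facts that we use, and Appendix~\ref{sec:cdy} contains the proof of Theorem~\ref{thm:cdy}.

\section{The moving-scale strategy for preventing blow-up}\label{sec:strategy}

\noindent\textbf{The residual identity.}
We have
\[
\cL q=\cA q+\frac2{r^2}\int_0^q\sin^2\xi\dd\xi,\qquad
\partial_\rho Q_\rho=-\frac{2r}{r^2+\rho^2},\qquad
\sin Q_\rho=\frac{2\rho r}{r^2+\rho^2}.
\]
Since $\cL Q_\rho=0$, a function $p=Q_{\ell(t)}(r)+w(t,r)$ with $\ell>0$ therefore satisfies
\begin{equation}\label{eq:identity}
p_t-\cL p=-\frac{2r\ell'}{r^2+\ell^2}+(w_t-\cA w)-\frac2{r^2}\int_0^w\sin^2(Q_\ell+\xi)\dd\xi .
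\end{equation}

\noindent\textbf{The choice of the constants.}
This paragraph is motivation only. The first term in \eqref{eq:identity} is positive when the scale decreases, so it can pay for a correction $w$ that does not solve any equation. Try
\[
w=3\lambda e^{-\nu t}\chi(r),\qquad \ell'=-\kappa\lambda e^{-\nu t},\qquad \ell(0)=\lambda .
\]
Three requirements appear.
\begin{itemize}[leftmargin=2.4em]
\item The last term of \eqref{eq:identity} should be negligible. If $\chi=O(r^3)$, it is $O(\lambda^2)$ times the first term, uniformly up to the origin.
\item The first term should dominate the second. For small $\lambda$ this asks for $3r(\cA\chi+\nu\chi)<2\kappa$.
\item The scale should not collapse. Its total decrease is $\kappa\lambda/\nu$, so we need $\kappa<\nu$.
\end{itemize}
From now on,
\begin{equation}\label{eq:chi}
\chi(r):=4r^3-3r^5 .
\end{equation}
For $\nu=18$, the maximum of $3r(\cA\chi+\nu\chi)$ is $256/9<32$. Thus $\kappa=16$ is admissible, and we arrive at \eqref{eq:barrier}.

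\medskip
The proof of Theorem~\ref{thm:main}(ii) has three steps.
\begin{itemize}[leftmargin=4em]
\item[\textit{Step 1.}] Show that $\psi\leq\chi$, so that the barrier starts above the data.
\item[\textit{Step 2.}] Check that the barrier is a supersolution, dominates the admissible controls, and is smaller than $\pi$ from time $T_1$ on.
\item[\textit{Step 3.}] Apply the classical comparison principle.
\end{itemize}

\section{A polynomial bound for the annular mode}\label{sec:mode}

We use Sturm's comparison theorem in the following form. Let $z\not\equiv0$ solve $z''+Kz=0$ on an interval, with $K$ continuous, and let $k>0$. If $K<k^2$, then the zeros of $z$ are more than $\pi/k$ apart. If $K>k^2$ on a closed subinterval of length $\pi/k$, then $z$ vanishes in the interior of that subinterval. We also note that $\cA r^n=(n^2-1)r^{n-2}$.

\begin{lemma}\label{lem:mode}
Problem \eqref{eq:psi} has a unique solution $\psi$, and $\psi\leq\chi$ on $[R,1]$.
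\end{lemma}

\begin{proof}
\emph{Step 1. Existence and sign.}
Let $h$ solve $\cA h+30h=0$ with $h(R)=0$ and $h'(R)=-1$. Then $z=\sqrt r\,h$ solves $z''+Kz=0$ with $K=30-3/(4r^2)$. The zeros of $h$ are more than $\pi/\sqrt{30}>17/30$ apart, so $h$ has no zero in $(R,2/3]$ and at most one in $(R,1]$. On $[1/3,1]$ we have $K\geq93/4>(3\pi/2)^2$, so $h$ does vanish in $(1/3,1)$. Hence $h$ has exactly one zero $r_0$ in $(R,1]$. This zero is simple and lies in $(2/3,1)$. In particular $h(1)>0$, and $\psi=h/h(1)$ is the unique solution of \eqref{eq:psi}. It satisfies $\psi\leq0\leq\chi$ on $[R,r_0]$ and $\psi>0$ on $(r_0,1]$.

\smallskip
\noindent\emph{Step 2. The bound on $[r_0,1]$.}
Let
\[
P(r):=\chi(r)-\frac{3(1-r^2)^3}{r}=\frac{-5r^4+9r^2-3}{r}.
\]
The last numerator is concave in $r^2$, and equals $1/81$ at $r=2/3$ and $1$ at $r=1$. Thus $P>0$ on $[r_0,1]$. Since $23^2<4\cdot15\cdot9$,
\[
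\cA P+30P=-\frac{10}{r}\bigl(15r^4-23r^2+9\bigr)<0 .
\]
The Wronskian $W:=r(\psi'P-\psi P')$ satisfies $W(r_0)>0$ and $W'=-r\psi(\cA P+30P)\geq0$ on $[r_0,1]$. So $\psi/P$ increases on this interval, and its value at $r=1$ is $1$. Therefore $\psi\leq P\leq\chi$ on $[r_0,1]$.
\end{proof}

\section{The smooth barrier and the proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The upper barrier}
We write \eqref{eq:barrier} as $\overline q=Q_\ell+w$, where
\[
a(t):=\lambda e^{-18t},\qquad \ell(t):=\frac{\lambda+8a(t)}9,\qquad w(t,r):=3a(t)\chi(r).
\]
Using $0\leq r^2(4-3r^2)\leq4/3$, we have for all $t\geq0$ and $r\in[0,1]$
\begin{equation}\label{eq:basic}
0<a\leq\lambda,\qquad \frac\lambda9\leq\ell\leq\lambda,\qquad \ell'=-16a,\qquad 0\leq w\leq\min\{12ar^3,\,4a\}.
\end{equation}

\begin{proposition}\label{prop:barrier}
Let $0<\lambda\leq1/20$. Then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
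\item $\overline q_t-\cL\overline q>0$ for all $t\geq0$ and $r\in(0,1]$;
\item $\overline q(t,1)\geq Q_\lambda(1)+\lambda\max\{3e^{-18t},\,8/9\}$ for all $t\geq0$;
\item $\overline q(t,r)<\pi$ for all $t\geq T_1$ and $r\in[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $w_t-\cA w=-3a(18\chi+\cA\chi)=-ar(96-162r^4)$. Hence \eqref{eq:identity} gives
\begin{equation}\label{eq:residual}
\frac{r^2+\ell^2}{ar}\bigl(\overline q_t-\cL\overline q\bigr)
=32-(r^2+\ell^2)(96-162r^4)-\frac{2}{ar^3}\int_0^w(r^2+\ell^2)\sin^2(Q_\ell+\xi)\dd\xi .
\end{equation}
The maximum of $96s-162s^3$ over $s\geq0$ is $256/9$, attained at $s=4/9$. Therefore
\[
(r^2+\ell^2)(96-162r^4)\leq\frac{256}9+96\lambda^2 .
\]
For $0\leq\xi\leq w$ we have $|\sin(Q_\ell+\xi)|\leq\sin Q_\ell+w$, and so
\[
\sqrt{r^2+\ell^2}\,|\sin(Q_\ell+\xi)|\leq2\ell+4a\sqrt{1+\ell^2}\leq7\lambda .
\]
As $w\leq12ar^3$, the integral term subtracted in \eqref{eq:residual} is at most $24\cdot49\lambda^2=1176\lambda^2$. The right-hand side of \eqref{eq:residual} is thus at least
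\[
\frac{32}9-1272\lambda^2\geq\frac{32}9-\frac{1272}{400}>0 .
\]

(b) Since $-\partial_\rho Q_\rho(1)=2/(1+\rho^2)\geq1$ for $\rho\leq1$, and $\chi(1)=1$,
\[
\overline q(t,1)-Q_\lambda(1)\geq\lambda-\ell+3a=\frac{8\lambda+19a}9\geq\max\Bigl\{3a,\frac{8\lambda}9\Bigr\}.
\]

(c) For $t\geq T_1$ we have $a\leq\lambda e^{-18/5}<\lambda/36$. Consequently
\[
w\leq4a<\frac\lambda9\leq\ell\leq2\arctan\ell=\pi-Q_\ell(1)\leq\pi-Q_\ell(r).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let
\[
0<\lambda<\lambda_*:=\min\Bigl\{\frac1{20},\ \frac1{3\|\psi\|_{L^\infty(R,1)}}\Bigr\}.
\]
Then $b_\lambda-\pi=3\lambda-2\arctan\lambda>0$. On $[R,1]$ we have $Q_\lambda>\pi/2>3\lambda|\psi|$, so $\overline q_{\lambda,0}>0$ on $(0,1]$. Let $q_0$ satisfy \eqref{eq:data}. Part (i) is a case of Theorem~\ref{thm:cdy}.

For part (ii), let $g\in\mathcal G_\lambda$ with $g(0)=b_0$. Lemma~\ref{lem:mode} and $\chi\geq0$ give
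\[
0\leq q_0\leq Q_\lambda+3\lambda\chi=\overline q(0,\cdot)\quad\text{on }[0,1].
\]
The definition of $\mathcal G_\lambda$ and Proposition~\ref{prop:barrier}(b) give
\[
0\leq g(t)\leq Q_\lambda(1)+3\lambda\max\{e^{-30t},e^{-6}\}\leq\overline q(t,1)\qquad\forall t\geq0 .
\]
The quotient $\overline q/r$ is a smooth function of $(t,r^2)$. By Proposition~\ref{prop:barrier}(a), the comparison principle (Lemma~\ref{lem:comp}) applies to the pairs $(0,q)$ and $(q,\overline q)$. Together with \eqref{eq:basic}, it yields
\begin{equation}\label{eq:final}
0\leq q(t,r)\leq\overline q(t,r)\leq\Bigl(\frac{18}\lambda+12\lambda\Bigr)r\qquad\forall(t,r)\in[0,T_{\max})\times[0,1].
\end{equation}
Thus $q/r$ is bounded, and $T_{\max}=+\infty$ by Proposition~\ref{prop:wp}(a). Proposition~\ref{prop:barrier}(c) now gives $0\leq q(T_1,\cdot)<\pi$. Finally, if $g'$ is bounded on $[T_1,+\infty)$, then it is bounded on $[0,+\infty)$, and \eqref{eq:grad} follows from \eqref{eq:final} and Proposition~\ref{prop:wp}(b). \qed

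\begin{remark}
The same argument gives the conclusions of (ii) for every $\lambda\in(0,1/20]$, every $q_0\in X_{\mathrm{cor}}$ with $0\leq q_0\leq Q_\lambda+3\lambda\chi$, and every compatible $C^1$ control with
\[
0\leq g(t)\leq Q_\lambda(1)+\lambda\max\{3e^{-18t},\,8/9\}.
\]
In particular, the datum need not lie below $Q_\lambda$ at any point of $(0,1]$. The sign change of $\psi$, which the gluing in \cite{X} requires, is not needed to prevent blow-up.
\end{remark}

\appendix

\section{Mild solutions and classical comparison}\label{sec:wp}

Nothing in this appendix is new. We use the standard passage to four dimensions, as in \cite{AHM,X}. Let $B$ be the open unit ball of $\R^4$. The \emph{lift} of a function $p(t,r)$ is $V(t,x):=p(t,|x|)/|x|$, extended to $x=0$ by continuity. For $r=|x|>0$,
\begin{equation}\label{eq:lift}
p_t-\cL p=r\bigl(V_t-\Delta V-F(r,V)\bigr),\qquad F(r,z):=\frac{2rz-\sin(2rz)}{2r^3}.
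\end{equation}
The function $F$ is smooth in $(r^2,z)$, with $F(r,0)=0$ and $0\leq\partial_zF\leq2z^2$.

Let $S(t)$ be the Dirichlet heat semigroup of $B$, and let $C_0$ be the space of continuous functions on $\overline B$ vanishing on $\partial B$. The semigroup is strongly continuous on $C_0$, maps $L^\infty(B)$ into $C_0\cap C^1(\overline B)$ for $t>0$, and satisfies
\begin{equation}\label{eq:semi}
\|S(t)f\|_\infty\leq\|f\|_\infty,\qquad\|\nabla S(t)f\|_\infty\leq Ct^{-1/2}\|f\|_\infty\qquad(0<t\leq1);
\end{equation}
see \cite{Li,Lu}. Following \cite{X}, we call $q$ a \emph{mild solution} of \eqref{eq:flow} if its lift $V$ has initial value $q_0(|x|)/|x|$ and $U:=V-g$ is a continuous curve in $C_0$ with
\begin{equation}\label{eq:duhamel}
U(t)=S(t)U(0)+\int_0^tS(t-s)H(s)\dd s,\qquad H:=F(|x|,V)-g'.
\end{equation}

\begin{proposition}\label{prop:wp}
Let $q_0\in X_{\mathrm{cor}}$ and $g\in C^1_{\mathrm{loc}}([0,+\infty))$, with $g(0)=q_0(1)$.
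\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item There is a unique maximal mild solution. Its lift $V$ is continuous on $[0,T_{\max})\times\overline B$ and solves $V_t=\Delta V+F(|x|,V)$ classically in $(0,T_{\max})\times B$. If $V$ is bounded, then $T_{\max}=+\infty$.
\item If both $V$ and $g'$ are bounded, then \eqref{eq:grad} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $F$ is locally Lipschitz in $z$, the contraction principle solves \eqref{eq:duhamel} uniquely, starting from any time $t_0$. The length of the existence interval depends only on bounds for $\|U(t_0)\|_\infty$ and $\|g\|_{C^1([t_0,t_0+1])}$. This gives the maximal solution and the continuation criterion, and uniqueness shows that $V$ is radial. As $V$ is a locally bounded distributional solution, the interior $L^p$ and Schauder estimates \cite{Li} make it classical in $(0,T_{\max})\times B$.

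(b) Here $g$, $U$, and $H$ are bounded on $[0,+\infty)$. We may assume $\tau\leq1$. For $t\geq\tau$, write \eqref{eq:duhamel} with initial time $t-\tau$ and use \eqref{eq:semi}:
\[
\|\nabla V(t)\|_\infty\leq C\tau^{-1/2}\sup|U|+2C\tau^{1/2}\sup|H|.
\]
Since $|q_r|\leq|V|+|\nabla V|$, this gives \eqref{eq:grad}.
\end{proof}

\begin{lemma}[Classical comparison]\label{lem:comp}
Let $p_1,p_2$ have lifts $V_1,V_2$ that are continuous on $[0,T]\times\overline B$ and $C^{1,2}$ in $(0,T]\times B$. Suppose that
\[
\partial_tp_1-\cL p_1\leq0\leq\partial_tp_2-\cL p_2\quad\text{in }(0,T]\times(0,1),
\]
and that $p_1\leq p_2$ at $t=0$ and at $r=1$. Then $V_1\leq V_2$ on $[0,T]\times\overline B$.
\end{lemma}

\begin{proof}
Let $M$ bound $|V_1|$ and $|V_2|$, and put $D:=V_1-V_2$. By \eqref{eq:lift}, $D_t-\Delta D\leq2M^2|D|$ for $x\neq0$, and by continuity also for $x=0$. A positive maximum of $e^{-(2M^2+1)t}D$ would be attained in $(0,T]\times B$. At such a point $D_t-\Delta D\geq(2M^2+1)D$, a contradiction.
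\end{proof}

\section{A smooth CDY lower profile}\label{sec:cdy}

In \cite{X}, part (i) of Theorem~\ref{thm:main} is obtained by quoting \cite{CDY}. We give a proof, since it follows quickly from \eqref{eq:identity}. The subsolution is that of \cite{CDY}, with its correction of order $r^{3/2}$ smoothed at the origin. The strong maximum principle in $B$ is used for a similar purpose in \cite[Section~5]{X}.

\begin{proof}[Proof of Theorem~\ref{thm:cdy}]
Put $b:=q_0(1)$ and suppose that $T_{\max}=+\infty$. By Lemma~\ref{lem:comp}, the lift $V$ of $q$ is nonnegative, so $V_t-\Delta V=F(|x|,V)\geq0$. Since $V=b>0$ on $\partial B$, the strong maximum principle and continuity give $V(1,\cdot)\geq2\delta$ on $\overline B$ for some $\delta>0$. Let $m_0:=2/\delta$, and choose $\varepsilon>0$ with
\[
\varepsilon(1+m_0^2)^{1/4}\leq\min\{\delta,\,b-\pi\}.
\]
For $0\leq t<t_*:=4\sqrt{m_0}/\varepsilon$, define
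\[
m(t):=\Bigl(\sqrt{m_0}-\frac{\varepsilon t}4\Bigr)^2,\qquad \sigma:=r^2+m(t)^2,\qquad \underline q:=Q_{m(t)}+\varepsilon r\sigma^{1/4}.
\]
The lift of $\underline q$ is smooth. We have $\partial_t\sigma\leq0$, and
\[
-\frac{2rm'}{\sigma}=\frac{\varepsilon r\sqrt m}{\sigma}\leq\varepsilon r\sigma^{-3/4},\qquad
\cA\bigl(\varepsilon r\sigma^{1/4}\bigr)=\varepsilon r\sigma^{-3/4}\Bigl(2-\frac{3r^2}{4\sigma}\Bigr)\geq\varepsilon r\sigma^{-3/4}.
\]
The integral in \eqref{eq:identity} is nonnegative, so $\underline q_t-\cL\underline q\leq0$. The choice of $m_0$ and $\varepsilon$ gives
\[
\underline q(0,r)\leq2\delta r\leq q(1,r),\qquad \underline q(t,1)\leq b .
\]
We apply Lemma~\ref{lem:comp} to $\underline q(t,r)$ and $q(1+t,r)$, and evaluate at $x=0$. This yields $V(1+t,0)\geq2/m(t)\to+\infty$ as $t\uparrow t_*$, which contradicts the continuity of $V$.
\end{proof}

\end{document}
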